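# Fisher information of multi-object dynamical systems with many targets: sharp asymptotics and efficient estimation without data association

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fisher information of a multi-object dynamical system subject to detection failures, false alarms and unknown data association has so far been evaluated only in special cases. We determine it sharply when the number $K$ of targets is large, with error bounds that are uniform in the number $n$ of scans. The results cover a fixed population of targets as well as the standard model with births and deaths. If a parameter first affects the $k$-th factorial cumulant of the observations, then its information per scan is $K^{2-k}(j_k+O(1/K))$, with an explicit constant $j_k$. The information therefore grows with $K$ when $k=1$, saturates when $k=2$ and decays when $k\ge3$. When $n$, $K$ and $nK^{2-k}$ tend to infinity, we prove local asymptotic normality and construct an efficient estimator which performs no data association. When $nK^{2-k}$ stays bounded, consistent estimation is impossible. For example, in a homogeneous model with unknown clutter rate, the probability of detection can be learned if and only if $n/K\to\infty$.

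## 1. Introduction

In multi-target tracking (MTT), a sensor reports at each scan an unordered set of points. Some of the points come from targets and the others are false alarms. Some targets go undetected, and the origin of each point is unknown [14]. The parameters of the dynamics and of the sensor often have to be learned from these data [19]. The accuracy with which this can be done is governed by the Fisher information.

The difficulty is that the likelihood is a sum over all data associations. Houssineau, Singh and Jasra [7] established the consistency and asymptotic normality of the maximum likelihood estimator for a fixed number of targets. They showed that association uncertainty and detection failures cause a loss of information, and they examined its size in three special cases: one static target in clutter, static targets with a particular likelihood, and detection failures with known association. They left open the size of the loss in general, and in particular its dependence on the number of moving, indistinguishable targets.

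In this article we answer this question for large populations, with all the sources of loss present at once. Say that a direction in the parameter space has *order* $k$ if it changes the $k$-th factorial cumulant of the observations but none of the lower ones. We show in Theorem 2 and Corollary 5 that the information in such a direction is

$$I_K=K^{2-k}\big(J_k+O(n/K)\big),\qquad J_k/n\to j_k>0, \tag{1}$$

where $J_k$ is an explicit quadratic form in the derivative of that cumulant. The constant in the error term does not depend on $n$. The horizon can thus be sent to infinity first, as in [7], or jointly with $K$. The score itself is approximated to any order in $1/K$ by polynomials of the data. From this we deduce in Theorem 6 the best achievable accuracy for each parameter, an estimator that achieves it without considering any association, and the exact condition under which the parameter can be learned.

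Earlier results on the information in MTT are either qualitative, as in [6], or concern restricted settings, such as the information reduction factor for one target [16]. Saturation at order two has a precursor in the two-scan *broken sample* problem. There, the second moment of the likelihood ratio against independence stays bounded under spectral conditions [2, 8]. Minimax rates for two unlabelled snapshots are given in [13]. In fluorescence spectroscopy, the variances of particular correlation and cumulant estimators have long been known as functions of the concentration [10, 15], but such calculations do not bound other estimators. A grading of the information by moment order, and the efficiency of moment methods, are known for Gaussian latent-variable models at low signal-to-noise ratio [5, 3].

For a fixed $n$ and a finite observation space, (1) can be guessed from an Edgeworth expansion. The work lies in obtaining bounds that are free of the dimension of the data. We combine a Poincaré inequality with the Hoeffding decomposition, as was done for sums of real random variables in [9, 1]. The additional idea is to use the false alarms to control the high-order differences of *every* statistic. To the best of our knowledge, neither (1) nor the resulting efficiency theory was previously available for MTT.

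Sections 2 and 3 contain notations and background. Section 4 presents the models and the assumptions, Section 5 the analysis of the Fisher information, and Section 6 its consequences for estimation. Section 7 concludes, and the proofs are in the appendices.

## 2. Notations

Observations are made at times $1,\dots,n$ in a Borel subset $\mathbb Y$ of $\mathbb R^d$, and $E=\{1,\dots,n\}\times\mathbb Y$. A *configuration* $\mathbf y$ is a finite counting measure on $E$, so that superposition is addition. The measure $\mathbf y^{(k)}$ counts the ordered $k$-tuples of distinct points of $\mathbf y$.

A finite measure $\kappa$ on $E$ is fixed. The symmetric functions in $L^2(\kappa^k)$ form a Hilbert space $H_k$ with inner product
$$\langle\psi,\psi'\rangle=\frac1{k!}\int\psi\psi'\,d\kappa^k .$$
The symbol $\|\cdot\|$ denotes the norm of $H_k$ or, for a random variable, the $L^2$ norm.

For a function $F$ of a configuration, let $D_eF(\mathbf y)=F(\mathbf y+\delta_e)-F(\mathbf y)$ and $D^k_{e_1,\dots,e_k}=D_{e_1}\cdots D_{e_k}$. For a point process $U$, let
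$$|F|^2_{k,U}=\frac1{k!}\int \mathbb E\big[(D^k_eF(U))^2\big]\,\kappa^k(de),\qquad |F|_{0,U}^2=\mathbb E[F(U)^2].$$

## 3. Background

If $N$ is a Poisson process with finite intensity $\Lambda$ on any measurable space and $F(N)$ is square integrable, then [11]
$$\operatorname{Var}F(N)=\sum_{k\ge1}\frac1{k!}\int\big(\mathbb E D^k_eF(N)\big)^2\Lambda^k(de)\ \le\ \int\mathbb E\big[(D_eF(N))^2\big]\Lambda(de). \tag{2}$$

Let $F$ be a symmetric square-integrable function of i.i.d. variables $V^1,\dots,V^K$, and let $\mathbb E_i$ denote integration over $V^i$. The *Hoeffding kernels* of $F$ are $F_m=\prod_{i\le m}(\mathrm{Id}-\mathbb E_i)\,\mathbb E[F\mid V^1,\dots,V^m]$. They satisfy [4]
$$\operatorname{Cov}(F,F')=\sum_{m=1}^K\binom Km\mathbb E[F_mF'_m]. \tag{3}$$
We also use the Efron–Stein inequality: the variance of a function of independent variables is at most the sum over $i$ of its expected conditional variance given all the variables but the $i$-th.

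Let $V$ be a point process whose factorial moment measures have bounded densities with respect to the measures $\kappa^k$. Its *factorial cumulant densities* $c_k$ are defined by the identity of formal power series
$$G(h):=\mathbb E\prod_{e\in V}(1+h(e))=\exp\sum_{k\ge1}\langle c_k,h^{\otimes k}\rangle . \tag{4}$$
The *Wick polynomials* of the sum $U$ of $m$ independent copies of $V$ are defined by
$$G(h)^{-m}\prod_{e\in\mathbf y}(1+h(e))=\sum_{k\ge0}W^m_k(h^{\otimes k})(\mathbf y). \tag{5}$$
The term of degree $k$ is the integral of $h^{\otimes k}$ against a symmetric signed measure built from $\mathbf y^{(j)}$ and $c_j$, $j\le k$. This defines $W^m_k(\psi)$ for all $\psi\in H_k$. For instance, $W_1^m(\psi)(\mathbf y)=\int\psi\,d\mathbf y-m\langle c_1,\psi\rangle$. By polarisation, identities that are linear in $\psi$ need only be checked for $\psi=h^{\otimes k}$. In particular, for $k\ge1$,
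$$\mathbb E\,W^m_k(\psi)(U)=0,\qquad D_eW^m_k(\psi)=W^m_{k-1}(\psi(e,\cdot)). \tag{6}$$

A *polynomial statistic of degree at most $M$* of a point process $Y$ is a constant plus $\sum_{k\le M}\int\psi_k\,dY^{(k)}$, with $\psi_k\in H_k$. Equivalently, it is a constant plus a sum of Wick polynomials of degree at most $M$. Evaluating it involves no data association.

## 4. Multi-object systems with many targets

### 4.1. The multi-target tracking models

The data are the superposition
$$Y=V^1+\dots+V^K$$
of $K$ independent copies of a point process $V$ on $E$, which we call a *unit*. In both models below, a target at $x\in\mathbb X$ is detected with probability $p_{\rm D}(x)$ and then yields a point with density $g(\cdot\mid x)$. Each unit also contains independent Poisson false alarms, with intensity $\chi(y)$ at each scan. We assume that, for an integrable function $\kappa_0>0$ and a constant $b$,
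$$p_{\rm D}(x)\,g(y\mid x)\le b\,\kappa_0(y),\qquad \chi(y)\le b\,\kappa_0(y). \tag{7}$$
We take for $\kappa$ the product of the counting measure and $\kappa_0(y)dy$. Condition (7) holds, for example, with a bounded field of view, uniform clutter and a bounded likelihood.

**Model I (fixed population).** A unit contains one target. Its transition density $f$ with respect to a probability measure $\mu$ satisfies $0<\tau_-\le f\le\tau_+<\infty$. Moreover $\chi\ge\kappa_0$. This is the model of [7], under its mixing assumption, with $K$ targets and clutter intensity $K\chi$. The case $p_{\rm D}=1$ is allowed.

**Model II (births and deaths).** At each time in $\mathbb Z$, the targets of a unit are born according to a Poisson process with finite intensity $\gamma$. They survive and move according to a sub-Markov kernel $Q$ with $Q(x,\mathbb X)\le\rho<1$. Nothing else is assumed about the state space or the motion. We require the combined intensity of the false alarms and of the observations of targets detected exactly once to be at least $\kappa_0$. Thus $\chi=0$ is allowed if the latter suffice. The process $Y$ is the standard MTT model [14, 19] with birth intensity $K\gamma$ and clutter intensity $K\chi$.

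### 4.2. Assumptions and transferability

Our analysis uses three properties of a single unit.

**A.1** The unit is the sum of a Poisson process with intensity $\kappa$ and of an independent point process.

**A.2** There is a constant $B\ge1$ such that, for every measurable $F$ growing at most polynomially in the number of points,
$$\operatorname{Var}F(V)\le\sum_{k\ge1}B^k\,|F|^2_{k,V}. \tag{8}$$

**A.3** For each $k$, the $k$-th factorial moment measure of $V$ has a bounded density with respect to $\kappa^k$.

Assumption A.2 is a weak Poincaré inequality, and $B$ is the only constant that enters our bounds. The next theorem, proved in Appendix A, shows that single-target conditions provide a value of $B$ that works for every horizon.

**Theorem 1.** *Models I and II satisfy A.1–A.3. The constant $B$ depends only on $(b,\tau_-,\tau_+)$ in Model I and on $(b,\rho,\gamma(\mathbb X))$ in Model II. In particular it does not depend on $n$.*

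Let $\Gamma$ be the covariance operator of one unit on $L^2(\kappa)$:
$$\Gamma h(e)=c_1(e)h(e)+\int c_2(e,e')h(e')\,\kappa(de'),\qquad \langle h,\Gamma h\rangle=\operatorname{Var}\int h\,dV .$$
Assumption A.1 gives $\Gamma\ge\mathrm{Id}$, and A.2 applied to $\int h\,dV$ gives $\Gamma\le B\,\mathrm{Id}$.

## 5. Analysis of the Fisher information

### 5.1. The information at a finite horizon

For a centred square-integrable function $s$ of $V$, define
$$S_K=\mathbb E\Big[\sum_{i=1}^Ks(V^i)\,\Big|\,Y\Big],\qquad I_K=\|S_K\|^2,\qquad I_1=\|s\|^2 .$$
Suppose that the law of $V$ is differentiable in quadratic mean in a parameter $\theta$ and that $s$ is its score in a direction $v$. By the Fisher identity [17, Lemma 25.34], $S_K$ is then the score of the data and $I_K$ is their Fisher information in that direction.

Define $\dot c_k\in H_k$ by
$$\langle\dot c_k,\psi\rangle=\mathbb E\big[s(V)\,W^1_k(\psi)(V)\big],\qquad\psi\in H_k . \tag{9}$$
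When $s$ is a score and the bounds in A.3 are locally uniform in $\theta$, differentiating (4) shows that $\dot c_k$ is the derivative of $c_k$ in the direction $v$. Let
$$J_k=\big\langle\dot c_k,(\Gamma^{-1})^{\otimes k}\dot c_k\big\rangle,\qquad T_k=K^{1-k}\,W^K_k\big((\Gamma^{-1})^{\otimes k}\dot c_k\big)(Y).$$
The number $J_k$ is computed from one unit, and $T_k$ is an explicit polynomial statistic. Let $\Pi_M$ be the orthogonal projection onto the closed span of the polynomial statistics of degree at most $M$. The following theorem is our main result. It is proved in Appendix B.

**Theorem 2.** *Assume A.1–A.3, let $M\ge1$, and set $\Sigma_K=\sum_{k\le M}K^{2-k}J_k$. There are constants $K_0$ and $C$, depending only on $B$ and $M$, such that the following hold for all $K\ge K_0$ and all $s$.*

*a) The information and the score satisfy*
$$(1-CK^{-1/2})\,\Sigma_K\ \le\ I_K\ \le\ (1+CK^{-1/2})\,\Sigma_K+CK^{1-M}I_1,$$
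$$\Big\|S_K-\sum_{k\le M}T_k\Big\|^2\le C\big(K^{-1}\Sigma_K+K^{1-M}I_1\big).$$

*b) If $\dot c_1=\dots=\dot c_{M-1}=0$, then*
$$\big|I_K-K^{2-M}J_M\big|+\|S_K-T_M\|^2\le CK^{1-M}I_1 .$$

*c) In all cases, $\|S_K-\Pi_MS_K\|^2\le CK^{1-M}I_1$.*

The quantities $I_K$ and $J_k$ are quadratic forms in $v$, so a) is an inequality between matrices. It describes the small eigenvalues of the information matrix as well as the large ones. Part c) says that exact treatment of the data association adds at most $CK^{1-M}I_1$ to the information carried by polynomials of degree $M$.

**Remark 1.** The function $s$ need not be a score. Let $a$ be a square-integrable function of the hidden trajectories of a unit, such as the number of its targets in a region at time $n$, and take $s=\mathbb E[a\mid V]-\mathbb Ea$. Then $S_K$ is the centred posterior mean of the total of $a$ over all units, whose prior variance is $K\operatorname{Var}a$. By c) with $M=1$, the mean squared error of the best *affine* estimator exceeds that of the optimal multi-object Bayes estimator by at most $C\operatorname{Var}a$, uniformly in $K\ge K_0$ and $n$.

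For smaller populations we have the following comparison, which needs none of the assumptions. Its proof is the variance-drop argument of [1].

**Proposition 3.** *The sequence $I_K/K$ is non-increasing in $K$.*

The relative information loss defined in [7] therefore increases with $K$. By Theorem 2 it converges, since $I_K/K\to J_1$.

### 5.2. Long horizons

Let $\Theta$ be a compact subset of a Euclidean space and let $M\ge2$. We now consider stationary models, defined for $\theta$ in a neighbourhood of $\Theta$.

**A.4** The unit $V$ is the restriction to $E$ of a time-stationary process on $\mathbb Z\times\mathbb Y$, and $\kappa$ is the product of the counting measure and $\kappa_0(y)dy$. Assumptions A.1–A.3 hold uniformly in $\theta$, with $\kappa_0$ and $B$ independent of $n$. The law of $V$ is differentiable in quadratic mean, with information at most $Cn$ in every unit direction. For $k\le M$ and each tuple of times $t_1,\dots,t_k$, the density $c_k$ is continuously differentiable in $\theta$ for the supremum norm, and for some $\varrho<1$,
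$$|c_k|+|\nabla_\theta c_k|\le C\varrho^{\max_it_i-\min_it_i}.$$

The conditions on the cumulants are checked for Models I and II in Appendix C, where the next lemma is also proved.

**Lemma 4.** *Under A.4, for $k\le M$, the ratio $J_k/n$ converges to a limit $j_k$. This limit is positive if and only if the derivative of the $k$-th cumulant of the stationary process is non-zero.*

Combining this with Theorem 2 b) gives (1).

**Corollary 5.** *Under A.4, in a unit direction of order $k\le M$ and for all $K\ge K_0$,*
$$\limsup_{n\to\infty}\Big|\frac{I_K}{n}-K^{2-k}j_k\Big|\le CK^{1-k},\qquad j_k>0 .$$

The constants have a spectral form when $\mathbb Y$ is the unit torus and the model is translation invariant. Take densities with respect to the Lebesgue measure. Write $\xi=(\omega,\nu)\in[-\pi,\pi]\times\mathbb Z^d$ and let $d\xi$ be $d\omega/2\pi$ times the counting measure. Let $\hat c_k$ be the Fourier transform of $c_k$ in its $k-1$ lags, and let $\hat\Gamma=c_1+\hat c_2$ be the spectral density of a unit. Then, with $\xi_k=-(\xi_1+\dots+\xi_{k-1})$,
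$$j_k=\frac1{k!}\int\frac{|\partial_v\hat c_k(\xi_1,\dots,\xi_{k-1})|^2}{\hat\Gamma(\xi_1)\cdots\hat\Gamma(\xi_k)}\,d\xi_1\cdots d\xi_{k-1}. \tag{10}$$
In a direction of order two, this is Whittle's formula [18] for the information in a Gaussian field with spectrum $\hat\Gamma$.

## 6. Efficient estimation without data association

### 6.1. Local asymptotic normality

Parameters of different orders are learned at different rates, so we use coordinates that separate them.

**A.5** The parameter is $\theta=(\theta^1,\dots,\theta^M)$, where some blocks may be empty. The cumulant $c_k$ is a function of $\theta^1,\dots,\theta^k$ only. At every point of $\Theta$, its partial derivatives with respect to the coordinates of $\theta^k$ are linearly independent. The map $\theta\mapsto(c_1,\dots,c_M)$ is injective on $\Theta$.

Define the rates
$$r_k=(nK^{2-k})^{1/2},$$
and let $R$ be the diagonal matrix with entry $r_k$ on block $k$. Let $\Delta(\theta)$ be the vector whose entry for a coordinate of $\theta^k$ is $T_k/r_k$, computed at $\theta$ in the direction of that coordinate. Let $\mathcal J_n(\theta)$ be the block-diagonal matrix whose $k$-th block represents the quadratic form $J_k/n$ on $\theta^k$. By Lemma 4 and A.5, it converges to a positive definite matrix $\mathcal J(\theta)$. The law of $Y$ is denoted $P_\theta$.

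**Theorem 6.** *Assume A.4 and A.5. Let $\theta^*$ be an interior point of $\Theta$ and write $\mathcal J=\mathcal J(\theta^*)$.*

*a) Let $n\to\infty$ and $K\to\infty$ in such a way that $r_M\to\infty$. Under $P_{\theta^*}$, $\Delta(\theta^*)$ converges in law to $\mathcal N(0,\mathcal J)$ and, for every bounded sequence $v$,*
$$\log\frac{dP_{\theta^*+R^{-1}v}}{dP_{\theta^*}}=v^{\rm t}\Delta(\theta^*)-\tfrac12v^{\rm t}\mathcal Jv+o_P(1).$$
*There is an estimator $\hat\theta$, computed from polynomial statistics of degree at most $M$, such that*
$$R(\hat\theta-\theta^*)=\mathcal J^{-1}\Delta(\theta^*)+o_P(1)\ \Rightarrow\ \mathcal N(0,\mathcal J^{-1}).$$

*b) If block $k$ is not empty and $r_k$ stays bounded along a sequence of pairs $(n,K)$, then no estimator of $\theta^k$ is consistent throughout a neighbourhood of $\theta^*$.*

The proof is in Appendix D. The expansion in a) makes $\hat\theta$ regular and efficient in the sense of Hájek's convolution theorem [12]. The estimator is
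$$\hat\theta=\tilde\theta+R^{-1}\mathcal J_n(\tilde\theta)^{-1}\Delta(\tilde\theta), \tag{11}$$
where $\tilde\theta$ is obtained by matching finitely many empirical cumulants. It involves the model only through $c_1,\dots,c_M$. It therefore remains valid in the presence of further unknown parameters that do not affect these cumulants.

### 6.2. Two homogeneous systems

Let $\mathbb X=\mathbb Y$ be the unit torus. The increments of the targets and the observation errors are wrapped Gaussians with variances $q$ and $r$. The probabilities of detection $p_{\rm D}$ and of survival $p_{\rm S}$ are constant, and false alarms are uniform with rate $\alpha$ per unit. All the parameters range over a compact set in the interior of their natural domain. The complete-data densities are then smooth and positive, with bounded scores at each step, and A.4 holds. In both examples the spectrum is given by
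$$\hat\Gamma(\omega,\nu)=a+w\,e^{-4\pi^2|\nu|^2r}\,\frac{2u_\nu(\cos\omega-u_\nu)}{1-2u_\nu\cos\omega+u_\nu^2},\qquad u_\nu=p_{\rm S}\,e^{-2\pi^2|\nu|^2q}. \tag{12}$$

**Example 1 (fixed population).** In Model I, formula (12) holds for $\nu\ne0$ with $p_{\rm S}=1$, $a=\alpha+p_{\rm D}$ and $w=p_{\rm D}^2$, while $\hat\Gamma(\omega,0)=a-w$. Assumption A.5 holds with $\theta^1=a$ and $\theta^2=(w,q,r)$. As $K$ grows, the information per scan on $\theta^2$ converges to the finite matrix
$$\frac1{4\pi}\sum_{\nu}\int_{-\pi}^{\pi}\nabla_{\theta^2}\log\hat\Gamma\,\big(\nabla_{\theta^2}\log\hat\Gamma\big)^{\rm t}\,d\omega .$$
With known association, the information on $q$ and $r$ would grow linearly in $K$.

**Example 2 (births and deaths).** In Model II with uniform births, let $\bar N$ be the mean number of living targets per unit. Formula (12) holds with $a=\alpha+\bar Np_{\rm D}$ and $w=\bar Np_{\rm D}^2$. At lag $t\ge1$, the Fourier coefficient of $c_2$ is
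$$w\,p_{\rm S}^t\,e^{-2\pi^2|\nu|^2(2r+qt)},$$
which determines $(w,p_{\rm S},q,r)$ with independent derivatives. At times $t_1<t_2<t_3$, the cumulant $c_3$ is $w\,p_{\rm D}\,p_{\rm S}^{t_3-t_1}$ times a density that depends only on $(q,r)$. Hence A.5 holds with
$$\theta^1=a,\qquad\theta^2=(w,p_{\rm S},q,r),\qquad\theta^3=p_{\rm D}.$$
The optimal asymptotic variance for $p_{\rm D}$ is $K/(nj_3)$, where $j_3$ is given by (10) with $\partial_v\hat c_3=\hat c_3/p_{\rm D}$. Adding targets makes this parameter *harder* to learn. As $n,K\to\infty$, the probability of detection and the mean population per unit $\bar N=w/p_{\rm D}^2$ can be estimated consistently if and only if $n/K\to\infty$. If the clutter rate is known, then $p_{\rm D}=w/(a-\alpha)$ is estimated at rate $\sqrt n$, however large $K$ is.

## 7. Conclusion

We have determined the Fisher information of MTT with many targets, uniformly in the horizon, for the fixed-population model and for the standard birth–death model. The order of a parameter fixes how its information scales with the population, and the constant is computed from the cumulants of one unit. In this regime an estimator based on polynomial statistics is efficient, so resolving the data association brings no first-order gain.

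Three questions remain open. The first is the fixed-population model with clutter that does not grow with $K$, where A.1 fails. The second is the effect of unbounded target-to-clutter likelihood ratios, where sparsely populated regions may change the exponents. The third is the behaviour of the exact maximum likelihood estimator in the joint limit: Theorem 6 shows that no regular estimator improves on (11), but does not analyse that particular one.

## Appendix A. Proof of Theorem 1

Let $\zeta$ be a configuration with at most $L$ points. For a sub-collection $A$ of its points, write $D_A=\prod_{e\in A}D_e$. We have $F(\mathbf y+\zeta)=\sum_{A\subseteq\zeta}D_AF(\mathbf y)$, so the Cauchy–Schwarz inequality gives, for any $\delta>0$,
$$\big(F(\mathbf y+\zeta)-F(\mathbf y)\big)^2\le(1+\delta)^L\sum_{\emptyset\ne A\subseteq\zeta}\delta^{-|A|}\big(D_AF(\mathbf y)\big)^2 . \tag{13}$$

**Model II.** The false alarms and the targets alive at some time in $\{1,\dots,n\}$ form a Poisson process of objects with finite intensity. Objects that yield exactly one point do so with intensity at least $\kappa$, which gives A.1.

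Take $\rho>0$ and $1+\delta=\rho^{-1/2}$. Apply the inequality in (2) to the process of objects, then (13) with $L$ the lifetime of the added object. Given its trajectory, a target produces $k$ points at $e_1,\dots,e_k$ with intensity at most $b^k\kappa^k(de)$, and it can only do so if it is alive at the time of $e_1$. The expected sum of $(1+\delta)^L$ over the targets alive at a given time is at most
$$C_0=\gamma(\mathbb X)\sum_{L\ge1}L(1+\delta)^L\rho^{L-1}<\infty .$$
Hence
$$\operatorname{Var}F(V)\le b\,|F|_{1,V}^2+C_0\sum_{k\ge1}(b/\delta)^k|F|^2_{k,V},$$
which gives A.2. The cumulant $c_k$ is the density of the $k$-tuples produced by a common object, so the same bound gives A.3.

**Model I.** Assumptions A.1 and A.3 follow from $\chi\ge\kappa_0$ and (7). The false alarms satisfy (8) by (2). By the Efron–Stein inequality, it remains to prove (8) for the process $Z$ of observations of the target. Let $\mathcal F_t$ be generated by its states and observations up to time $t$, with $\mathcal F_0$ trivial. Then $\operatorname{Var}F(Z)=\sum_t\|m_t\|^2$, where $m_t=\mathbb E[F(Z)\mid\mathcal F_t]-\mathbb E[F(Z)\mid\mathcal F_{t-1}]$.

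Fix $t$ and couple two copies of the target, with observations $Z$ and $Z'$, as follows. They agree before time $t$ and are conditionally independent at time $t$. At each later time $u$, a common independent Bernoulli variable $\beta_u$ with mean $\tau_-$ is drawn.

- If $\beta_u=1$, both copies move to the same point, drawn from $\mu$.
- If $\beta_u=0$, they move according to the density $(f-\tau_-)/(1-\tau_-)$.

Let $t+L$ be the first time after $t$ at which $\beta_u=1$. Before this time the moves and observations of the two copies are conditionally independent. From this time on they are identical.

The pair $(Z,Z')$ is exchangeable and $m_t=\mathbb E[F(Z)-F(Z')\mid\mathcal F_t]$. Let $\zeta$ and $\zeta'$ be the points of $Z$ and $Z'$ at times in $[t,t+L)$. Since $Z+\zeta'=Z'+\zeta$,
$$\|m_t\|^2\le\|F(Z)-F(Z')\|^2\le4\,\|F(Z+\zeta')-F(Z)\|^2 .$$

Given the states $X$ and the observations of the first copy, the $\beta_u$ are independent with means $\tau_-/f(X_u\mid X_{u-1})\ge\tau_-/\tau_+$. Let $\rho=\max(1-\tau_-/\tau_+,1/2)$ and $1+\delta=\rho^{-1/2}$. Then
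$$\mathbb E\big[(1+\delta)^L\mathbf 1_{L>j}\,\big|\,X,Z\big]\le C\rho^{j/2}.$$
Given in addition $L$ and the states of the second copy, the points of $\zeta'$ at different times are independent, with intensity at most $b\kappa_0$. Inequality (13) now yields
$$\|m_t\|^2\le C\sum_{\emptyset\ne J\subseteq\{t,\dots,n\}}\rho^{(\max J-t)/2}\Big(\frac b\delta\Big)^{|J|}\int\mathbb E\big[(D_{\{(u,y_u):u\in J\}}F(Z))^2\big]\prod_{u\in J}\kappa_0(y_u)\,dy_u .$$
For each $J$, the sum of $\rho^{(\max J-t)/2}$ over $t\le\min J$ is at most $(1-\sqrt\rho)^{-1}$. The sum of the integrals over the sets $J$ of size $k$ is at most $|F|_{k,Z}^2$. This proves (8). ∎

## Appendix B. Proofs of Theorem 2 and Proposition 3

In this appendix, $C$ and the constants in $O(\cdot)$ depend only on $B$ and $M$. Let $U_m=V^1+\dots+V^m$. By the Efron–Stein inequality, $U_m$ satisfies (8) with $mB$ in place of $B$.

**Lemma 7.** *Let $1\le m\le M$ and $0\le l\le M$. Let $F$ have polynomial growth, and suppose that $\mathbb E D^j_eF(U_m)=0$ for all $0\le j\le l$ and all $e\in E^j$. Then*
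$$\|F(U_m)\|^2\le C\sum_{k>l}(2mB)^k\,|F|_{k,U_m}^2 .$$

*Proof.* Write $a_k=|F|^2_{k,U_m}$. For $j\le l$, apply (8) to the centred function $D_e^jF$ and integrate over $e$. This gives
$$a_j\le\sum_{k>j}\binom kj(mB)^{k-j}a_k\le\sum_{k>j}(2mB)^ka_k .$$
Descending induction from $j=l$ to $j=0$ proves the claim. ∎

By (6), Lemma 7 applies to $W_k^m(\psi)$ with $l=k-1$ and $\psi$ bounded. By density,
$$\|W^m_k(\psi)(U_m)\|\le C\|\psi\|\qquad\text{for all }\psi\in H_k\text{ and }m,k\le M .$$
In particular $\dot c_k$ is well defined, and $J_k\le\|\dot c_k\|^2\le CI_1$. Define
$$A_{mk}\psi=\prod_{i\le m}(\mathrm{Id}-\mathbb E_i)\,W^m_k(\psi)(U_m),\qquad\text{so that}\qquad\|A_{mk}\psi\|\le C\|\psi\| .$$
By (5), $\mathbb E[W^K_k(\psi)(Y)\mid V^1,\dots,V^m]=W^m_k(\psi)(U_m)$. Hence $A_{mk}\psi$ is the $m$-th Hoeffding kernel of $W_k^K(\psi)(Y)$. Moreover, $A_{mk}h^{\otimes k}$ is the term of degree $k$ in
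$$\prod_{i\le m}\Big(G(h)^{-1}\prod_{e\in V^i}(1+h(e))-1\Big).$$
Therefore $A_{mk}=0$ for $m>k$, and $A_{kk}\psi$ is the integral of $\psi$ against $\bigotimes_{i\le k}(V^i-c_1\kappa)$. It follows that
$$\mathbb E[A_{kk}\psi\,A_{kk}\psi']=k!\,\langle\psi,\Gamma^{\otimes k}\psi'\rangle . \tag{14}$$
Together with (3), this gives, for $k\le M$ and $K\ge 2M$,
$$\|W^K_k(\psi)(Y)\|^2=K^k\langle\psi,\Gamma^{\otimes k}\psi\rangle+O(K^{k-1}\|\psi\|^2). \tag{15}$$

The next lemma is the key step. It shows that the first Hoeffding kernels of an arbitrary statistic are very close to those of a polynomial.

**Lemma 8.** *Let $K\ge(2B+1)M$. For every square-integrable function $F$ of $Y$, with standard deviation $\sigma$, there are $\phi_k\in H_k$ such that*
$$\sum_{k\le M}K^k\|\phi_k\|^2\le\sigma^2,\qquad\Big\|F_m-\sum_{k=m}^MA_{mk}\phi_k\Big\|\le CK^{-(M+1)/2}\sigma\quad(1\le m\le M). \tag{16}$$

*Proof.* Suppose first that $F$ is bounded, and set $\phi_k(e)=\mathbb ED^k_eF(Y)$. For $0\le m\le M$, let $\bar F(\mathbf y)=\mathbb EF(\mathbf y+V^{m+1}+\dots+V^K)$.

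By A.1, the last $K-m$ units contain a Poisson process with intensity $(K-m)\kappa$ that is independent of everything else. Apply the identity in (2) to this process, conditionally on everything else. Taking expectations and using Jensen's inequality gives
$$\sum_{k\ge1}(K-m)^k\,|\bar F|^2_{k,U_m}\le\sigma^2 . \tag{17}$$
For $m=0$ this contains the first claim.

For $m\ge1$, put $F^\circ=\bar F-\mathbb EF-\sum_{k=1}^MW^m_k(\phi_k)$. Since $\mathbb ED^k_e\bar F(U_m)=\phi_k(e)$, (6) shows that $F^\circ$ satisfies the hypothesis of Lemma 7 with $l=M$. Its differences of order greater than $M$ are those of $\bar F$. As $K-m\ge2mB$, (17) yields
$$\|F^\circ(U_m)\|^2\le C\Big(\frac{2mB}{K-m}\Big)^{M+1}\sigma^2\le CK^{-(M+1)}\sigma^2 .$$
Applying the orthogonal projection $\prod_{i\le m}(\mathrm{Id}-\mathbb E_i)$ gives the second claim.

The maps $F\mapsto\phi_k$ and $F\mapsto F_m$ are linear and bounded in $L^2$, so (16) extends to every square-integrable $F$. ∎

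**Proof of Theorem 2, a) and b).** Let $F$, $\sigma$ and $\phi_k$ be as in Lemma 8. We have $\mathbb E[S_KF]=K\,\mathbb E[s(V^1)F_1]$ and $A_{1k}=W^1_k$. Hence (9) and (16) give
$$\mathbb E[S_KF]=K\sum_{k\le M}\langle\dot c_k,\phi_k\rangle+O\big(K^{(1-M)/2}I_1^{1/2}\sigma\big). \tag{18}$$

Next, (16) implies $\|F_k-A_{kk}\phi_k\|\le CK^{-(k+1)/2}\sigma$, and (3) implies $\|F_m\|\le CK^{-m/2}\sigma$. By (3) and (14),
$$\mathbb E\big[W^K_k(\psi)(Y)\,F\big]=\sum_{m\le k}\binom Km\mathbb E[A_{mk}\psi\,F_m]=K^k\langle\Gamma^{\otimes k}\psi,\phi_k\rangle+O\big(K^{(k-1)/2}\|\psi\|\sigma\big). \tag{19}$$

Take $\psi_k=K^{1-k}(\Gamma^{-1})^{\otimes k}\dot c_k$, so that $T_k=W^K_k(\psi_k)(Y)$. Since $\Gamma\ge\mathrm{Id}$, we have $\|\psi_k\|\le K^{1-k}J_k^{1/2}$. Let $T=\sum_{k\le M}T_k$. When (19) is summed over $k$ and subtracted from (18), the main terms cancel, leaving
$$|\mathbb E[(S_K-T)F]|\le C\big(K^{-1/2}\Sigma_K^{1/2}+K^{(1-M)/2}I_1^{1/2}\big)\sigma .$$
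The choice $F=S_K-T$ proves the bound on the score in a).

The first Hoeffding kernel of $T$ is $\sum_kW^1_k(\psi_k)(V^1)$, so $\mathbb E[S_KT]=\Sigma_K$ exactly. Consequently
$$I_K=\|S_K-T\|^2+2\Sigma_K-\|T\|^2 . \tag{20}$$
By (15), $\|T_k\|^2=K^{2-k}J_k(1+O(1/K))$. For $j<k$, (3) gives
$$|\mathbb E[T_jT_k]|\le CK^j\|\psi_j\|\|\psi_k\|\le CK^{-(k-j)/2}\Sigma_K .$$
Thus $\|T\|^2=\Sigma_K(1+O(K^{-1/2}))$, and (20) proves the rest of a).

Under the hypothesis of b), $T=T_M$ and there are no cross terms. Since $J_M\le CI_1$, every error term is $O(K^{1-M}I_1)$. This proves b).

**Proof of c).** Apply Lemma 8 to $F=S_K-\Pi_MS_K$. Put $\eta=K^{-(M+1)/2}\|F\|$ and $x=\max_{k\le M}\|\phi_k\|$. By (16), $\|F_m\|\le C(x+\eta)$ for $m\le M$.

The variable $F$ is orthogonal to $W^K_k(\phi_k)(Y)$. The first equality in (19), divided by $\binom Kk$, therefore gives
$$|\mathbb E[A_{kk}\phi_k\,F_k]|\le CK^{-1}\|\phi_k\|(x+\eta).$$
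On the other hand, (14), (16) and $\Gamma\ge\mathrm{Id}$ give
$$\mathbb E[A_{kk}\phi_k\,F_k]\ge\|\phi_k\|^2-C\|\phi_k\|\Big(\eta+\sum_{k<j\le M}\|\phi_j\|\Big).$$
Hence $\|\phi_k\|\le C\big(\eta+x/K+\sum_{k<j\le M}\|\phi_j\|\big)$. Descending induction on $k$ yields $x\le C(\eta+x/K)$, so $x\le C\eta$ if $K_0$ is large enough. Then $\|F_1\|\le C\eta$, and
$$\|F\|^2=\mathbb E[S_KF]=K\,\mathbb E[s(V^1)F_1]\le CK^{(1-M)/2}I_1^{1/2}\|F\| .\qquad∎$$

**Proof of Proposition 3.** The variable $F=\mathbb E[S_K\mid V^1,\dots,V^{K-1}]$ is a function of $U_{K-1}$. Its Hoeffding kernels are those of $S_K$ up to order $K-1$. Since $\binom{K-1}m\le\frac{K-1}K\binom Km$ for $m\ge1$, (3) gives $\|F\|^2\le\frac{K-1}KI_K$. Also $\mathbb E[S_{K-1}F]=\frac{K-1}KI_K$. The Cauchy–Schwarz inequality gives $\frac{K-1}KI_K\le I_{K-1}$. ∎

## Appendix C. Stationary models

**Proof of Lemma 4.** Stationarity and the decay in A.4 have three consequences, with constants independent of $n$.

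- (i) $\|\dot c_k\|\le C\sqrt n$ in every unit direction.
- (ii) The maps $\theta\mapsto n^{-1/2}\dot c_k\in H_k$ and $\theta\mapsto\Gamma$, the latter in operator norm, are continuous uniformly in $n$.
- (iii) For $1\le j<k$, the kernel $\dot c_k$ defines an operator from $L^2(\kappa^j)$ to $L^2(\kappa^{k-j})$ with norm at most $C$.

Indeed, after integration over $\mathbb Y$, the sums over the remaining times converge geometrically once one time is fixed. This gives (i), and it gives (iii) by Schur's test. For (ii), use continuity at each fixed tuple of lags together with the uniform bound on the tails.

The operator $\Gamma$ is the compression to $\{1,\dots,n\}$ of a shift-invariant operator $\Gamma_\infty$. Both have spectrum in $[1,B]$. In the definition of $J_k$, replace $\Gamma^{-1}$ by a polynomial in $\Gamma$ that approximates the inverse uniformly on $[1,B]$. Then discard the values of $c_2$ and $\dot c_k$ at times more than $L$ apart. These two steps change $J_k/n$ by an arbitrarily small amount, uniformly in $n$.

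The resulting expression is a sum over one time index. Its terms are bounded, and they are all equal except within a bounded distance of $1$ and $n$. Hence $J_k/n$ converges, and the limit is the same quadratic form per unit time with $\Gamma_\infty$ in place of $\Gamma$. In the translation-invariant case, Parseval's identity gives (10).

Finally, $B^{-k}\|\dot c_k\|^2\le J_k\le\|\dot c_k\|^2$. The ratio $\|\dot c_k\|^2/n$ converges to the squared norm of $\dot c_k$ over the tuples with earliest time $0$. This proves the statement on positivity. ∎

**The cumulant conditions in Models I and II.** Suppose that the bounds of Section 4.1 hold uniformly in $\theta$, and that the following are continuously differentiable in $\theta$:

- $p_{\rm D}g/\kappa_0$ and $\chi/\kappa_0$, for the supremum norm;
- the transition kernel, for the operator norm on bounded functions;
- $\gamma$, for the total variation norm.

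Let $\ell_y$ denote multiplication by $p_{\rm D}\,g(y\mid\cdot)/\kappa_0(y)$. In Model II, the contribution of the targets to $c_k$ vanishes at repeated times. At times $t_1<\dots<t_k$ it equals
$$\sum_{i\ge0}\gamma Q^i\ell_{y_1}Q^{t_2-t_1}\ell_{y_2}\cdots Q^{t_k-t_{k-1}}\ell_{y_k}1 .$$
The bound in A.4 follows because $Q^t$ and its derivative have norm $O((1+t)\rho^{t})$.

In Model I, started from its invariant law $\pi$, the $t$-step kernel is $1\otimes\pi+(f-1\otimes\pi)^t$. The law $\pi$ is continuously differentiable in $\theta$, since $1$ is a simple isolated eigenvalue. The second term and its derivative decay geometrically, by Doeblin's condition. The cumulant $c_k$ is a fixed polynomial in the factorial moment densities. It vanishes if every transition across the largest gap between $t_1,\dots,t_k$ is replaced by $1\otimes\pi$, since the two sides are then independent. So $c_k$ is a sum of products, each containing a factor $(f-1\otimes\pi)^t$ with $t$ at least that gap. This gives the bound in A.4.

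## Appendix D. Proof of Theorem 6

Let $S(\theta)$ be the score vector of $Y$. A direction within block $k$ has $\dot c_1=\dots=\dot c_{k-1}=0$. Theorem 2 b) and $I_1\le Cn$ therefore give, uniformly in $\theta$,
$$\mathbb E_\theta\big|R^{-1}S(\theta)-\Delta(\theta)\big|^2\le C/K . \tag{21}$$
By (15), $\mathbb E_\theta|\Delta(\theta)|^2$ is bounded. Steps 1 to 4 below prove a).

**Step 1: change of parameter.** Let $\theta'=\theta^*+R^{-1}v$. We claim that, uniformly over bounded $v$,
$$\mathbb E_{\theta'}\big|\Delta(\theta^*)-\Delta(\theta')-\mathcal Jv\big|^2\to0 . \tag{22}$$

An entry of $\Delta(\theta^*)$ in block $k$ equals $K^{-k/2}W^K_k(u)(Y)$, where $u=n^{-1/2}(\Gamma^{-1})^{\otimes k}\dot c_k$. Primes will denote the same objects at $\theta'$. By (i) and (ii) of Appendix C, $\|u\|=O(1)$ and $\|u-u'\|\to0$. By (iii) and $\Gamma\ge\mathrm{Id}$, for $1\le j<k$, integrating $j$ variables of $u$ against an element of $H_j$ is an operation of norm $O(n^{-1/2})$.

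Put $d_j=K^{1-j/2}(c_j'-c_j)$. The cumulant $c_j$ depends only on the first $j$ blocks, and $r_j/r_i\to0$ for $i<j$. By (i) and (ii), $d_j$ therefore differs by $o(1)$ in $H_j$ from $n^{-1/2}$ times the derivative of $c_j$ in the direction $v^j$. In particular $\|d_j\|=O(1)$.

Now use $G^{-K}=(G')^{-K}\exp\sum_jK^{j/2}\langle d_j,h^{\otimes j}\rangle$ in (5). This gives
$$K^{-k/2}W^K_k(u)=\sum_{l=0}^kK^{-(k-l)/2}\,W'^{K}_{k-l}(u_l),$$
where $u_0=u$ and
$$u_l=\frac1{l!}\sum_{\mathcal P}\int u(\cdot,e_1,\dots,e_l)\prod_{A\in\mathcal P}d_{|A|}(e_A)\,\kappa^l(de),$$
the sum being over the partitions $\mathcal P$ of $\{1,\dots,l\}$. There are three kinds of terms.

- By (15), the term $l=0$ differs from the entry of $\Delta(\theta')$ by $O(\|u-u'\|)$ in $L^2(P_{\theta'})$.
- The term with $l=k$ and a single block is the constant $\langle u,d_k\rangle$. It equals the corresponding entry of $\mathcal Jv$ up to $o(1)$.
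- Every other term integrates $u$ against some $d_j$ with $j<k$. By (15) and the Cauchy–Schwarz inequality it is $O(n^{-1/2})$ in $L^2(P_{\theta'})$.

This proves (22).

**Step 2: local asymptotic normality.** For $t\in[0,1]$, let $p_t$ be the density of $Y$ at $\theta^*+tR^{-1}v$, and let $S_t$ be the score with respect to $t$. Put $Z=v^{\rm t}\Delta(\theta^*)$ and $\varsigma=v^{\rm t}\mathcal Jv$. By (21) and (22),
$$\sup_{t\in[0,1]}\int|S_t-Z+t\varsigma|\,p_t\to0 .$$
Differentiability in quadratic mean makes $t\mapsto p_t$ differentiable in $L^1$, with derivative $S_tp_t$. Fix $L>0$ and let $A=\{|Z|\le L\}$. The mean value inequality, applied to $t\mapsto\mathbf 1_A\,p_t\,e^{-tZ+t^2\varsigma/2}$, gives
$$\int_A\big|p_1e^{-Z+\varsigma/2}-p_0\big|\le e^{L+\varsigma/2}\sup_t\int|S_t-Z+t\varsigma|\,p_t\to0 . \tag{23}$$
Since $Z$ is bounded in $L^2(p_0)$, this proves the expansion of the log-likelihood ratio.

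By (22), $Z$ is also bounded in $L^2(p_1)$. So (23) shows that $\int_Ae^{Z-\varsigma/2}p_0$ is within $O(L^{-2})+o(1)$ of $1$. Every limit in law $\Delta_\infty$ of the tight sequence $\Delta(\theta^*)$ thus satisfies $\mathbb E\exp(v^{\rm t}\Delta_\infty)=\exp(v^{\rm t}\mathcal Jv/2)$ for all $v$. Hence $\Delta(\theta^*)\Rightarrow\mathcal N(0,\mathcal J)$. In particular, the local alternatives and $P_{\theta^*}$ are mutually contiguous.

**Step 3: a preliminary estimator.** Take finitely many bounded functions $h_i$ supported on $\{0,\dots,L-1\}\times\mathbb Y$. Let $\Phi_k(\theta)$ be the array of the integrals $\int h_{i_1}\otimes\dots\otimes h_{i_k}\,c_k\,d\kappa^k$.

The $h_i$ can be chosen so that $\partial\Phi_k/\partial\theta^k$ is injective throughout $\Theta$ for every $k$, and $\Phi=(\Phi_1,\dots,\Phi_M)$ is injective on $\Theta$. Indeed, by A.5 each pair formed by a point of $\Theta$ and a unit direction in block $k$ is detected by some product of test functions. By compactness, finitely many suffice. The map $\Phi$ is then an immersion, so it separates nearby points. The remaining pairs of points form a compact set and are separated by finitely many further functions.

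For a vector $x$, let $h_{x,t}$ be the translate in time by $t$ of $\sum_ix_ih_i$, and let $n'=n-L+1$. Define symmetric arrays $\hat\Phi_k$ by the formal identity
$$\hat G(x):=\frac1{n'}\sum_{t=1}^{n'}\prod_{e\in Y}(1+h_{x,t}(e))=\exp\Big(K\sum_k\frac1{k!}\hat\Phi_k[x^{\otimes k}]\Big).$$
By stationarity and (5), at the true parameter,
$$\frac{\hat G(x)}{G(h_{x,1})^K}=1+\sum_{j\ge1}W^K_j\Big(\frac1{n'}\sum_th_{x,t}^{\otimes j}\Big)(Y).$$
The kernels on the right have norm $O(n^{-1/2})$, because each translate overlaps a bounded number of the others. By (15), the coefficients of degree $j\le M$ are $O_P(K^{j/2}n^{-1/2})$, and the same holds for the logarithm of the series. Dividing by $K$ gives $\hat\Phi_k-\Phi_k(\theta^*)=O_P(1/r_k)$.

Let $\bar\theta$ be a measurable minimiser of $\sum_{k\le M}r_k^2|\hat\Phi_k-\Phi_k(\theta)|^2$ over $\Theta$. Comparison with the value at $\theta^*$ gives $\Phi_k(\bar\theta)-\Phi_k(\theta^*)=O_P(1/r_k)$ for every $k$. Injectivity then gives $\bar\theta\to\theta^*$ in probability. The map $\Phi_k$ depends only on the first $k$ blocks and has an injective derivative in the last of them. Since $r_1\ge\dots\ge r_M$, induction on $k$ gives $R(\bar\theta-\theta^*)=O_P(1)$.

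**Step 4: the one-step correction.** We use Le Cam's discretisation [12]. Let $\tilde\theta$ be obtained by rounding each coordinate of $\bar\theta^k$ to a multiple of $1/r_k$. By (22) and contiguity, for every bounded deterministic sequence $v$,
$$\Delta(\theta^*+R^{-1}v)=\Delta(\theta^*)-\mathcal Jv+o_P(1)\qquad\text{under }P_{\theta^*}.$$
With probability arbitrarily close to one, $R(\tilde\theta-\theta^*)$ lies in a bounded deterministic set with a bounded number of elements. The expansion therefore holds with $v=R(\tilde\theta-\theta^*)$. Moreover, $\mathcal J_n(\tilde\theta)\to\mathcal J$ in probability by (ii) and Lemma 4. Substituting in (11) gives $R(\hat\theta-\theta^*)=\mathcal J^{-1}\Delta(\theta^*)+o_P(1)$.

**Proof of b).** In a unit direction within block $k$, the information is at most $Cr_k^2$, uniformly near $\theta^*$. This follows from Theorem 2 b) when $K\ge K_0$, and from $I_K\le KI_1$ otherwise. For a small vector $v$ in that block, the mean value inequality for the square roots of the densities gives
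$$\big\|\sqrt{p_{\theta^*+v}}-\sqrt{p_{\theta^*}}\big\|_{L^2}\le Cr_k|v| .$$
If $r_k$ is bounded, any fixed and sufficiently small $v\ne0$ keeps the total variation distance between $P_{\theta^*+v}$ and $P_{\theta^*}$ below $1/2$. No estimator of $\theta^k$ can then be consistent at both points. ∎
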